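\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\bW}{\mathbf W}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The fractional parabolic Lam\'e operator]{Extension and unique continuation for the fractional parabolic Lam\'e operator: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35A02, 35B60, 35K05}

\begin{abstract}
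Banerjee and Senapati state two main theorems on the fractional parabolic Lam\'e operator $\HH^s$: an extension theorem, and a space-like strong unique continuation theorem for $\HH^su=Vu$. We give a short proof of the first. The second cannot be proved at full strength, because it is false. We construct a counterexample in the plane, with a real scalar potential $V\in C^3(\R^2\times\R)$, whenever the ratio of the Lam\'e parameters is large. We then prove a corrected statement directly, for all $s\in(0,1)$ and all bounded potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Fix Lam\'e parameters $\mu,\lambda$ with $\mu>0$ and $\nu:=2\mu+\lambda>0$. For vector fields on $\R^n\times\R$ let
\[
\LL u=\mu\Delta u+(\mu+\lambda)\nabla\Div u,\qquad \HH=\p_t-\LL .
\]
Divergence-free fields diffuse at the rate $\mu$, and gradients at the rate $\nu$. The powers $\HH^s$, $0<s<1$, were introduced by Banerjee and Senapati \cite{BS}. They realise $\HH^s$ as a Dirichlet-to-Neumann map, and then consider solutions of
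\begin{equation}\label{eq}
\HH^su=Vu\quad\text{in }B_1\times(-1,0]
\end{equation}
that vanish to infinite order at the origin, meaning that
\begin{equation}\label{flat}
\int_{B_\rho\times(-\rho^2,0]}|u|^2=O(\rho^N)\quad\text{as }\rho\to0,\ \text{for every }N.
\end{equation}
Their unique continuation theorem \cite[Theorem 1.2]{BS} is the following assertion.

\medskip
\noindent\textbf{(U)} \emph{If $s\in[1/2,1)$, $\|V\|_{C^3(\R^n\times\R)}<\infty$, and $u\in H^s$ satisfies \eqref{eq} and \eqref{flat}, then $u(\cdot,0)\equiv0$.}
\medskip

Our aim was to simplify the proofs of both results. This can be done in full for the extension theorem. It cannot be done for (U), which is false as stated. We disprove (U) and give a short proof of a corrected version.

\subsection{Main results}
The function spaces are defined in Section \ref{s:n}. Put $a=1-2s$ and $d_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$. The first result is \cite[Theorem 1.1]{BS}, with the square on the last norm that homogeneity requires.

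\begin{thrm}\label{ext}
Let $s\in(0,1)$ and $u\in H^s$. The function
\[
\tilde u(\cdot,y,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\tau}\,e^{\tau\LL}u(\cdot,t-\tau)\,\frac{d\tau}{\tau^{1+s}}
\]
solves $\p_t\tilde u=(\p_y^2+\frac ay\p_y+\LL)\tilde u$ for $y>0$. As $y\to0^+$, we have $\tilde u\to u$ in $H^s$ and $d_s^{-1}y^a\p_y\tilde u\to-\HH^su$ in $H^{-s}$. Moreover, for every $M>0$,
\[
\int_0^M\!\!\int_{\R^{n+1}}y^a|\tilde u|^2\le CM^{1+a}\|u\|_{L^2}^2,\qquad
\int_0^\infty\!\!\int_{\R^{n+1}}y^a|\nabla_{x,y}\tilde u|^2\le C\|u\|_{H^s}^2 .
\]
\end{thrm}

The second result disproves (U).

\begin{thrm}\label{counter}
Let $n=2$, $\mu=1$ and $s\in(0,1)$. For every sufficiently large $\lambda$ there are a real, compactly supported $V\in C^3(\R^2\times\R)$ and a real continuous field $u\in H^{2s}\subset H^s$ such that $\HH^su=Vu$ in $\R^2\times(-1,\infty)$ and, for some $\ve>0$,
\[
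\sup_{B_\rho\times(-\rho^2,0]}|u|=O\big(\exp(-\rho^{-\ve})\big)\quad\text{as }\rho\to0,
\]
while $u(x^j,0)\ne0$ along a sequence $x^j\to0$.
\end{thrm}

The third is the corrected statement.

\begin{thrm}\label{main}
Let $s\in(0,1)$, let $V$ be bounded and measurable, scalar or matrix valued, and let $u\in H^s$ solve \eqref{eq}. Assume one of the following:
\begin{itemize}
\item[(a)] $\lambda+\mu=0$ or $n=1$, and \eqref{flat} holds;
\item[(b)] $\lambda,\mu,n$ are arbitrary, and the integral in \eqref{flat} is $O(e^{-c/\rho^2})$ for some $c>0$.
\end{itemize}
Then $u=0$ almost everywhere in $\R^n\times(-\infty,0)$.
\end{thrm}

The gap in \cite{BS} lies in the reduction that precedes Lemma 5.2 there (we use the arXiv numbering). The pair $(\tilde u,\Div\tilde u)$ is replaced by
\[
\big(\tilde u(\sqrt\mu\,x,y,t),\ (\Div\tilde u)(\sqrt\nu\,x,y,t)\big),
\]
so that all components have the same principal part. When $\mu\neq\nu$, the coupling terms then relate values at different points $x$. The new system is therefore not the local one analysed afterwards. Case (a) of Theorem \ref{main} is the case of a single diffusion rate, in which this difficulty does not arise.

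\begin{rmrk}
The potential in Theorem \ref{counter} depends on time. Although \cite{BS} first writes $V$ as a function on $\R^n$, the hypothesis of the theorem there is a bound in $C^3_{(x,t)}(\R^n\times\R)$, and its proof treats $V=V(x,t)$. When $\lambda+\mu\ne0$, we do not decide whether (U) holds for time-independent potentials, for $n\ge3$, or for values of $\nu/\mu$ not covered by Theorem \ref{counter}.
\end{rmrk}

The extension method is due to Caffarelli and Silvestre \cite{CS}, and its version for the fractional heat operator to \cite{NS,ST2}. Our proof of Theorem \ref{ext} applies the semigroup formula of Stinga and Torrea \cite{ST1} to each eigenvalue of the symbol, and needs no Bessel functions.

Theorem \ref{counter} was suggested by Alinhac's examples \cite{Al}, where strong uniqueness fails for elliptic operators with two non-conjugate complex characteristics. We glue solutions scale by scale, as is customary for such examples. The sources are produced by a moment method, in the spirit of \cite{FR}. The freedom to prescribe Taylor polynomials of solutions of nonlocal equations is known from \cite{DSV}.

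The closest predecessor of Theorem \ref{main}(a) is \cite{ABDG}, which follows \cite{BG}. It proves $u(\cdot,0)\equiv0$ for the fractional heat operator, with $V\in C^1$ or $V\in C^2$ according to $s$. It uses the extension, regularity theory, a doubling inequality and a blowup, none of which is needed here. In Section \ref{s:uc} we localise the right-hand side and cancel two Taylor polynomials. This scheme appears in Prasad's work \cite{Pr} on $(-\Delta)^s$, and rests on the truncated kernels of Jerison and Kenig \cite{JK}. Lemma \ref{carl} is a fractional form of Escauriaza's Gaussian Carleman estimate \cite{Es}; see Stan \cite{St} for related inequalities. Lemma \ref{mom} uses Hardy's criterion for the moment problem \cite{Ha}, whose proof we include. For another heat semigroup approach to nonlocal parabolic uniqueness see \cite{LLY}.

Section \ref{s:n} fixes notation. Sections \ref{s:ext}, \ref{s:ce} and \ref{s:uc} prove the three theorems, and can be read independently.

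\section{Notations and Preliminaries}\label{s:n}

Let $\Pi'$ and $\Pi''$ be the orthogonal projections of $L^2(\R^n;\R^n)$ onto divergence-free fields and onto gradients. The symbol of $\Pi''$ is $\xi\otimes\xi/|\xi|^2$. The operator $\HH^s$ is the Fourier multiplier
\begin{equation}\label{symb}
(\mu|\xi|^2+i\sigma)^s\,\Pi'+(\nu|\xi|^2+i\sigma)^s\,\Pi''.
\end{equation}
The parabolic space $H^\gamma$ is defined by $\int(1+|\xi|^2+|\sigma|)^\gamma|\hat u|^2<\infty$. Ordinary Sobolev spaces are written $W^{m,2}$. Note that $\HH^s$ maps $H^s$ into $H^{-s}\subset W^{-1,2}(\R^{n+1})$.

Let $G(x,\tau)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$. The semigroup $e^{\tau\LL}=e^{\mu\tau\Delta}\Pi'+e^{\nu\tau\Delta}\Pi''$ consists of contractions of $L^2$. On taking Fourier transforms one sees that its kernel is $\bW(x,\tau)=G(x,\mu\tau)I+\int_{\mu\tau}^{\nu\tau}\nabla^2G(x,\theta)\,d\theta$. Hence
\begin{equation}\label{gauss}
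|\p_x^\alpha\bW(x,\tau)|\le C_\alpha\tau^{-(n+|\alpha|)/2}e^{-c|x|^2/\tau}.
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{elem}
\tau^{-p}e^{-c|x|^2/\tau}\le\big(C(1+p)\big)^p(|x|^2+\tau)^{-p},\qquad p\ge0 .
\end{equation}

\emph{In Sections \ref{s:ce} and \ref{s:uc} we use the reversed time $r=-t$}, and write $Q_\rho=B_\rho\times(0,\rho^2)$. The inverse of \eqref{symb} is then $\I=\I_\mu\Pi'+\I_\nu\Pi''$, where
\[
\I_\theta f(\cdot,r)=\frac1{\Gamma(s)}\int_r^\infty(\rho-r)^{s-1}e^{\theta(\rho-r)\Delta}f(\cdot,\rho)\,d\rho .
\]
In particular, $\I f$ vanishes for $r>r_0$ if $f$ does. By the binomial series,
\begin{equation}\label{binom}
\frac{(\rho-r)^{s-1}}{\Gamma(s)}=\sum_{j\ge0}\omega_jr^j\rho^{s-1-j}\quad(|r|<\rho),\qquad c(1+j)^{-s}\le\omega_j\le C(1+j)^{-s}.
\end{equation}
The \emph{degree} of $x^\alpha r^j$ is $|\alpha|+2j$, and $T_N$ denotes the Taylor polynomial of degree $\le N$ at the origin. On polynomials the operators $e^{\pm r\Delta}$ are given by finite sums, and they preserve homogeneity for this degree.

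\section{The extension problem and energy estimates}\label{s:ext}

\begin{proof}[Proof of Theorem \ref{ext}]
For $\operatorname{Re}z\ge0$ put
\[
\varphi_s(z)=\frac1{\Gamma(s)}\int_0^\infty p^{s-1}e^{-p-z/4p}\,dp .
\]
This function is continuous, with $|\varphi_s|\le1=\varphi_s(0)$. It suffices to treat $\Pi'u$ and $\Pi''u$ separately. On each of them $\HH$ is multiplication by $\zeta=\theta|\xi|^2+i\sigma$, with $\theta=\mu$ or $\theta=\nu$. The substitution $p=y^2/4\tau$ shows that $u\mapsto\tilde u$ is multiplication by $\psi(y)=\varphi_s(y^2\zeta)$.

Differentiate $\varphi_s$ at $z>0$ and substitute $p\mapsto z/4p$. This gives $\varphi_s'(z)=-\frac12d_sz^{s-1}\varphi_{1-s}(z)$, which extends to $\operatorname{Re}z>0$ by analyticity. Thus, for $\xi\neq0$,
\begin{equation}\label{key}
y^a\psi'(y)=-d_s\,\zeta^s\varphi_{1-s}(y^2\zeta).
\end{equation}
The same identity for $1-s$, together with $d_sd_{1-s}=1$, yields $(y^a\psi')'=\zeta y^a\psi$. This is the extension equation. For $y>0$, integration by parts in $\tau$ shows that $\psi$ and its $y$-derivatives decay rapidly in $\zeta$, so $\tilde u$ is a smooth solution.

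Both boundary limits follow from \eqref{key} and dominated convergence. The first energy bound follows from $|\psi|\le1$. Finally, multiply $(y^a\psi')'=\zeta y^a\psi$ by $\bar\psi$, integrate, and take real parts. Since $y^a\psi'$ is bounded and $\psi(\infty)=0$, we get
\[
\int_0^\infty y^a\big(|\psi'|^2+\theta|\xi|^2|\psi|^2\big)\,dy=d_s\operatorname{Re}\zeta^s .
\]
Plancherel's theorem now gives the second energy bound.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s:ce}

Let $n=2$, $\mu=1$ and $e=(0,1)$. At each of a sequence of scales, the solution will be close to a multiple of
\[
\big((x_1/\sqrt k)^k+\nu^{k/10}\big)e .
\]
The monomial can be erased near the origin by a source at distance $\sqrt k$, where the constant dominates it. The constant can be erased by a source at distance $\sqrt{\nu k}$, where the monomial dominates it, because gradients diffuse fast enough to reach the origin from there. Both sources are therefore tiny multiples of the solution. They can be tuned to leave behind the same pattern, with $2k$ in place of $k$, at a smaller scale.

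In this section $C$ and $c$ depend only on $s$. We first take $\nu$ large depending on $s$, and then consider integers $k\ge k_0(s,\nu)$. Fixed powers of $\nu k$ can thus be absorbed into $C^k$. We write $\|\cdot\|_m$ for the norm of $W^{m,2}(\R^3)$. Since $e^{\tau\LL}$ is a contraction that commutes with derivatives,
\begin{equation}\label{bdd}
\|\I f\|_{W^{5,2}(\{r>0\})}\le C\|f\|_5\quad\text{if $f$ is supported in }\{1\le r\le4\}.
\end{equation}
The sources will be supported in the boxes
\[
\Omega_1=(\sqrt k,2\sqrt k)^2\times(3,4),\qquad\Omega_\nu=(\sqrt{\nu k},2\sqrt{\nu k})^2\times(1,2).
\]
For a power series $P=\sum P_{\alpha j}x^\alpha r^j$ and $\theta\in\{1,\nu\}$ put
\[
|P|_\theta=\sum|P_{\alpha j}|(\theta k)^{|\alpha|/2},\qquad[P]_k=\sum|P_{\alpha j}|\big(3\sqrt{\nu k}\big)^{|\alpha|}5^j .
\]
For vectors and pairs we add over the components. Note that $|P|_1\le|P|_\nu\le[P]_k$.

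\subsection{Prescribing Taylor polynomials}

\begin{lemma}\label{anal}
Let $\theta\in\{1,\nu\}$, and let $f\in L^2$ be supported in $\{1\le r\le4\}$. Then $\I_\theta f$ extends holomorphically to $\mathbb C^2\times\{|r|<1\}$, and the part $P_d$ of degree $d$ of its Taylor series satisfies
\[
|P_d|_\theta\le C^{k+d}\,\|e^{-c|x|^2/\theta}f\|_0 .
\]
\end{lemma}

\begin{proof}
For $1\le\rho\le4$ and $z\in\R^2$, the kernel $(\rho-r)^{s-1}G(x-z,\theta(\rho-r))$ is holomorphic in the stated set. For $|r|\le1/2$ it is bounded by $C\theta^{-1}e^{(C|x|^2-2c|z|^2)/\theta}$. By the Cauchy--Schwarz inequality, $|\I_\theta f|\le C^k\|e^{-c|x|^2/\theta}f\|_0$ on the polydisc $|x_i|\le\sqrt{\theta k}$, $|r|\le1/2$. Now apply Cauchy's inequalities.
\end{proof}

\begin{lemma}\label{scalar}
Let $N=4k+2$ and $\theta\in\{1,\nu\}$. There is a linear map $R_\theta$ from real polynomials of degree $\le N$ to real functions in $C_0^\infty(\Omega_\theta)$ such that
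\[
T_N\I_\theta R_\theta P=P,\qquad\|R_\theta P\|_7\le C^k|P|_\theta .
\]
\end{lemma}

\begin{proof}
After a dilation in $x$ we may assume that $\theta=1$, the time interval of the box being $(3,4)$ or $(1,2)$. Polynomials of degree $\le N$ satisfy $|r\Delta P|_1\le k^{-1}N^2|P|_1$. Hence $e^{br\Delta}$ has norm at most $C^k$ on them when $|b|\le1$.

Let $g$ be supported in the box. The Taylor series of $\I_1g$ is $e^{-r\Delta}$ applied to that of
\[
w(x,r)=\frac1{\Gamma(s)}\iint(\rho-r)^{s-1}G(x-z,\rho)\,g(z,\rho)\,dz\,d\rho .
\]
So we need $T_Nw=\tilde P$, where $\tilde P=e^{r\Delta}P$. In the variables $Z=z/2\rho$ and $\tau=1/\rho$ we have $e^{-|x-z|^2/4\rho}=e^{-|z|^2/4\rho}\,e^{-\tau\Delta_Z/4}e^{x\cdot Z}$. By \eqref{binom}, the coefficient of $x^\alpha r^j$ in $w$ is therefore
\[
\frac{\omega_j}{\alpha!}\iint\tilde g\,h_{\alpha j}\,dz\,d\rho,\qquad
\tilde g=\frac{\rho^{s-2}e^{-|z|^2/4\rho}}{4\pi}\,g,\qquad h_{\alpha j}=e^{-\tau\Delta_Z/4}(Z^\alpha\tau^j).
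\]
The $h_{\alpha j}$ with $|\alpha|+2j\le N$ form a basis of the space $\mathcal P$ of polynomials in $(Z,\tau)$ of degree $\le N$. Define a linear functional $\ell$ on $\mathcal P$ by $\ell(h_{\alpha j})=\alpha!\,\tilde P_{\alpha j}/\omega_j$. As $\alpha!\le(6k)^{|\alpha|}$, we have $|\ell(h_{\alpha j})|\le C^k|P|_1k^{|\alpha|/2}$. Consequently
\[
|\ell(h)|\le C^k|P|_1\,|e^{\tau\Delta_Z/4}h|_1\le C^k|P|_1|h|_1,\qquad h\in\mathcal P .
\]

Let $\chi(z,\rho)=\chi_0(z/\sqrt k,\rho)$ be supported in the box, where $\chi_0\ge0$ is a fixed smooth bump equal to $1$ on an open set. In the variables $(Z/\sqrt k,\tau)$, the set $\{\chi=1\}$ contains a fixed cube. The sum of the moduli of the coefficients of a polynomial of degree $\le N$ is at most $C^N$ times its $L^2$ norm on that cube, as one sees by expanding in Legendre polynomials. Thus $|h|_1^2\le C^k\iint\chi h^2$ for $h\in\mathcal P$.

There is then a unique $h_0\in\mathcal P$ such that $\iint\chi h_0h=\ell(h)$ for all $h\in\mathcal P$. Taking $h=h_0$ gives $|h_0|_1\le C^k|P|_1$. Define $g=R_1P$ by $\tilde g=\chi h_0$. Then $T_Nw=\tilde P$. On the box we have $|z|^2\le8k$ and $|Z_i|\le\sqrt k$, and each differentiation costs a factor at most $Ck$. Hence $\|g\|_7\le C^k|P|_1$.
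\end{proof}

We keep track of the two Helmholtz components separately. Call a pair of fields $U=(U',U'')$ \emph{admissible} if $\Div U'=0$ and $\operatorname{curl}U''=0$, and write $\bar U=U'+U''$. The pair
\[
\J f=(\I_1\Pi'f,\ \I_\nu\Pi''f)
\]
is admissible, and $\overline{\J f}=\I f$.

\begin{lemma}\label{vector}
For each admissible pair $P$ of real polynomial fields of degree $\le4k$ there are real functions $g_\theta\in C_0^\infty(\Omega_\theta)$, $\theta\in\{1,\nu\}$, depending linearly on $P$, such that $T_{4k}\J\big((g_1+g_\nu)e\big)=P$ and
\[
\|g_1\|_5\le C^k\big(|P'|_1+e^{-c\nu k}|P''|_\nu\big),\qquad\|g_\nu\|_5\le C^k\big(|P'|_1+|P''|_\nu\big).
\]
\end{lemma}

\begin{proof}
Let $\nabla^\perp=(-\p_2,\p_1)$ and $N=4k+2$. Integrating twice, we write $P'=\nabla^\perp\p_1A$ and $P''=\nabla\p_2B$. Here $A,B$ are polynomials of degree $\le N$, linear in $P$, with $|A|_1\le Ck|P'|_1$ and $|B|_\nu\le C\nu k|P''|_\nu$. For $\gamma\in C_0^\infty$ the Helmholtz decomposition of $(\Delta\gamma)e$ is $\nabla^\perp\p_1\gamma+\nabla\p_2\gamma$, so
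\[
\J\big((\Delta\gamma)e\big)=(\nabla^\perp\p_1\I_1\gamma,\ \nabla\p_2\I_\nu\gamma).
\]
It therefore suffices to take $g_\theta=\Delta\gamma_\theta$, where
\[
\gamma_1=R_1(A-T_N\I_1\gamma_\nu),\qquad\gamma_\nu=R_\nu(B-T_N\I_\nu\gamma_1).
\]
Indeed, $\gamma=\gamma_1+\gamma_\nu$ then satisfies $T_N\I_1\gamma=A$ and $T_N\I_\nu\gamma=B$. Since $|x|^2\ge\nu k$ on $\Omega_\nu$, Lemma \ref{anal} gives
\[
|T_N\I_1\gamma_\nu|_1\le C^ke^{-c\nu k}\|\gamma_\nu\|_0,\qquad|T_N\I_\nu\gamma_1|_\nu\le C^k\|\gamma_1\|_0 .
\]
Substitute the second equation into the first. The resulting equation for $\gamma_1$, posed in the range of $R_1$, has the form $\gamma_1=R_1(A-T_N\I_1R_\nu B)+K\gamma_1$ with $\|K\|\le C^ke^{-c\nu k}\le1/2$. The Neumann series gives the solution and the bounds.
\end{proof}

\subsection{Passing from one scale to the next}

Let $\delta=\nu^{-2}$ and $S\phi(x,r)=\phi(x/\delta,r/\delta^2)$, so that $\J S=\delta^{2s}S\J$. Define the admissible pairs
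\[
M_k=\big((x_1/\sqrt k)^ke,\ \nu^{k/10}e\big),\qquad
M_k^*=\delta^{2k}SM_{2k}=\big((x_1/\sqrt{2k})^{2k}e,\ \delta^{2k}\nu^{k/5}e\big).
\]
Both components of $M_k^*$ have $|\cdot|_1$ norm at most $1$, and the second is constant. Call an admissible pair $U$ \emph{$k$-prepared} if it equals its Taylor series on $\{|x_i|\le3\sqrt{\nu k},\ |r|\le5\}$ and $[U-M_k]_k\le1$.

\begin{lemma}\label{rescale}
Let $U$ be $k$-prepared, or let $U=0$. Let $f$ be supported in $\{1\le r\le4\}$, with $\|f\|_5\le\nu^{k/5}$ and $T_{4k}(U+\J f)=M_k^*$. Then $\delta^{-2k}S^{-1}(U+\J f)$ is $2k$-prepared.
\end{lemma}

\begin{proof}
The difference $U+\J f-M_k^*$ is the sum of its homogeneous parts $P_d$, $d>4k$. By Lemma \ref{anal}, $|P_d|_1\le C^{k+d}\nu^{k/5}$. Also $[S^{-1}P_d]_{2k}\le(5\delta\sqrt\nu)^d|P_d|_1$. For large $\nu$ it follows that
\[
\sum_{d>4k}[S^{-1}P_d]_{2k}\le\sum_{d>4k}C^{k+d}\nu^{k/5-3d/2}\le C^k\nu^{k/5-6k}\le\nu^{-4k}=\delta^{2k}.\qedhere
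\]
\end{proof}

\begin{prop}\label{step}
Let $U$ be $k$-prepared. There are a real function $V$ and a real field $f$, both compactly supported in $\Omega_1\cup\Omega_\nu$, such that
\[
f=V(\bar U+\I f),\qquad T_{4k}(U+\J f)=M_k^*,\qquad\|V\|_{C^3}\le\nu^{-k/20},\qquad\|f\|_5\le\nu^{k/5}.
\]
\end{prop}

\begin{proof}
Write $\bar U=me+E$, where $m=(x_1/\sqrt k)^k+\nu^{k/10}$. Let $X$ be the complete metric space of real fields $h$ supported in $\overline{\Omega_1\cup\Omega_\nu}$ with $\|h\|_5\le1$. For $h\in X$, let $g_1,g_\nu$ be given by Lemma \ref{vector} for $P=M_k^*-T_{4k}(U+\J h)$, and set
\[
f=(g_1+g_\nu)e+h,\qquad V=\frac{g_1+g_\nu}m,\qquad\Phi(h)=V(E+\I f).
\]
Then $T_{4k}(U+\J f)=M_k^*$. If $\Phi(h)=h$, we also have $f=Vme+V(E+\I f)=V(\bar U+\I f)$. So we look for a fixed point of $\Phi$.

Lemma \ref{anal}, applied to $\Pi'h$ and $\Pi''h$, gives $|P'|_1\le C^k$ and $|P''|_\nu\le C^k\nu^{k/10}$. Hence
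\[
\|g_1\|_5\le C^k,\qquad\|g_\nu\|_5\le C^k\nu^{k/10},
\]
and $g_1,g_\nu$ are affine in $h$ with Lipschitz constant $C^k$. We have $m\ge\nu^{k/10}$ on $\Omega_1$ and $m\ge\nu^{k/2}$ on $\Omega_\nu$, and $|\p_1^jm|\le k^jm$ on both boxes. By Cauchy's inequalities, $E$ has $W^{5,2}$ norm at most $C^k$ on both boxes. Finally, $\I(g_\nu e)$ vanishes for $r>2$, and in particular on $\Omega_1$. With \eqref{bdd} we obtain the following bounds for the $W^{5,2}$ norms:
\[
\begin{array}{c|cc}
&V&E+\I f\\ \hline
\text{on }\Omega_1&C^k\nu^{-k/10}&C^k\\
\text{on }\Omega_\nu&C^k\nu^{-2k/5}&C^k\nu^{k/10}
\end{array}
\]
As functions of $h$, $V$ has Lipschitz constant $C^k\nu^{-k/10}$ on $\Omega_1$ and $C^k\nu^{-k/2}$ on $\Omega_\nu$, while $\I f$ has Lipschitz constant $C^k$.

The space $W^{5,2}$ is an algebra and embeds in $C^3$, with uniform constants on boxes whose sides are at least $1$. So both $\|\Phi(h)\|_5$ and the Lipschitz constant of $\Phi$ are at most $C^k\nu^{-k/10}$. For large $\nu$, $\Phi$ is a contraction of $X$, and the stated bounds on $V$ and $f$ hold.
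\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1: The iteration.} Put $k_j=2^jk_0$, $\eta_0=1$ and $\eta_{j+1}=\delta^{k_{j+1}}\eta_j$. Let $U_0=0$, and let $f_0$ be the source given by Lemma \ref{vector} for $P=M_{k_0}^*$. Then $\|f_0\|_5\le C^{k_0}\le\nu^{k_0/5}$. Define inductively
\[
U_{j+1}=\delta^{-k_{j+1}}S^{-1}(U_j+\J f_j),
\]
where, for $j\ge1$, $V_j$ and $f_j$ are given by Proposition \ref{step} for $U=U_j$ and $k=k_j$. This is possible because $U_j$ is $k_j$-prepared for $j\ge1$, by Lemma \ref{rescale}. Set
\[
F=\sum_{j\ge0}\eta_j\delta^{-2sj}S^jf_j,\qquad V=\sum_{j\ge1}\delta^{-2sj}S^jV_j,\qquad u=\I F=\sum_{j\ge0}\eta_jS^j\I f_j .
\]
The $j$-th term of $V$ has $C^3$ norm at most $\delta^{-8j}\nu^{-k_j/20}$, so $V\in C^3$. Since $\eta_j\le\nu^{-2k_j}$ for $j\geq 1$, the series for $F$ converges uniformly. Both $V$ and $F$ have compact support, because $\delta^j\sqrt{\nu k_j}\to0$.

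It follows that $u$ is continuous and that $\hat F$ is bounded. The inverse of \eqref{symb} is at most $(|\xi|^4+\sigma^2)^{-s/2}$ in norm, which is locally square integrable on $\R^3$ because $s<1$. Hence $u\in H^{2s}$ and $\HH^su=F$.

\emph{Step 2: The equation.} By induction $\sum_{i<j}\eta_iS^i\J f_i=\eta_jS^jU_j$, so that
\begin{equation}\label{split}
u=\eta_jS^j\bar U_j+\sum_{i\ge j}\eta_iS^i\I f_i .
\end{equation}
The $j$-th terms of $F$ and $V$ are supported in the slab $\delta^{2j}\le r\le4\delta^{2j}$, and these slabs are disjoint. On the $j$-th slab, the terms of \eqref{split} with $i>j$ vanish. For $j\ge1$ the identity $f_j=V_j(\bar U_j+\I f_j)$ therefore says that $F=Vu$ on that slab. Thus $\HH^su=Vu+f_0$, and $f_0$ vanishes for $r<1$, that is, for $t>-1$.

\emph{Step 3: The behaviour at the origin.} By \eqref{bdd}, for $r\ge0$ the sum in \eqref{split} is bounded by
\[
C\sum_{i\ge j}\eta_i\nu^{k_i/5}\le C\eta_j\nu^{k_j/5}.
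\]
For $j\ge1$ we have $|\bar U_j|\le2+\nu^{k_j/10}$ on $Q_1$. Hence $|u|\le C\eta_j\nu^{k_j/5}\le C\nu^{-k_j}$ on $Q_{\delta^j}$. This is the asserted decay, with $\ve=\log2/\log(1/\delta)$. On the other hand, at $x^j=\delta^j(\sqrt{\nu k_j},0)$, \eqref{split} gives
\[
|u(x^j,0)|\ge\eta_j\big(\nu^{k_j/2}-1-C\nu^{k_j/5}\big)>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:uc}

Write $F=\HH^su$, so that $|F|\le C|u|$ in $Q_1$. Constants may now depend on $u$ and on the data, but not on the large parameters $m,\kappa,N,d$. By a dyadic decomposition, \eqref{flat} gives
\begin{equation}\label{weights}
\int_{Q_1}(|x|^2+r)^{-p}\big(|u|^2+|F|^2\big)<\infty\quad\text{for every }p .
\end{equation}

\subsection{A moment argument}
The first lemma holds for all Lam\'e parameters.

\begin{lemma}\label{mom}
Assume \eqref{weights}, and assume that for every multi-index $\alpha$
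\begin{equation}\label{hardy}
\int_{Q_1}r^{-m}|\p_x^\alpha\bW(x,r)|\,|u(x,r)|\,dx\,dr\le(C_\alpha m)^{2m},\qquad m=1,2,\dots
\end{equation}
Then $u=0$ for $r>0$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and a vector $e$, and let $w(r)=\int_{\R^n}u(x,r)\cdot\p_x^\alpha\bW(x,r)e\,dx$. By \eqref{gauss}, $w\in L^2(1,\infty)$. For $r\le1$, the region $|x|\ge1$ contributes at most $Ce^{-c/r}\|u(\cdot,r)\|_{L^2}$ to $w$. So \eqref{hardy} gives $\int_0^1r^{-m}|w|\le(Cm)^{2m}$. Expanding in a power series, we find $b>0$ such that
\begin{equation}\label{cosh}
\int_0^\infty|w(r)|\,r^{-1-s}\cosh(b/\sqrt r)\,dr<\infty .
\end{equation}

Take a nonzero $\phi\in C_0^\infty(1,2)$ with $\phi\ge0$, and test $F$ with $\Phi_\ve=\phi(r/\ve)\,\p_x^\alpha\bW(x,r)e$. We claim that $\langle F,\Phi_\ve\rangle=O(\ve^N)$ for every $N$. To see this, split $\Phi_\ve$ with a cutoff in $x$ that is supported in $B_1$ and equals $1$ near $0$. The inner part is handled by \eqref{gauss}, \eqref{elem} and \eqref{weights}. The outer part is $O(e^{-c/\ve})$ in $W^{1,2}$, and $F\in W^{-1,2}$.

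The transpose of $\HH^s$ acts on a Schwartz field $\Phi$ as
\[
\frac1{\Gamma(-s)}\int_0^\infty\big(e^{\tau\LL}\Phi(\cdot,r-\tau)-\Phi(\cdot,r)\big)\frac{d\tau}{\tau^{1+s}} .
\]
Since $e^{\tau\LL}\bW(\cdot,r-\tau)=\bW(\cdot,r)$, it follows that
\[
\langle F,\Phi_\ve\rangle=\ve^{-s}\int_0^\infty w(r)\psi(r/\ve)\,dr,\qquad
\psi(r)=\frac1{\Gamma(-s)}\int_0^\infty\frac{\phi(r-\tau)-\phi(r)}{\tau^{1+s}}\,d\tau .
\]
The function $\psi$ is bounded. For $r>2$ it equals $\sum_{j\ge0}b_jr^{-1-s-j}$, where $b_j$ is a nonzero multiple of $\int\rho^j\phi(\rho)\,d\rho>0$. Thus $|\psi(r)-\sum_{j<N}b_jr^{-1-s-j}|\le C_Nr^{-1-s-N}$ for all $r>0$, and so
\[
\langle F,\Phi_\ve\rangle=\sum_{j<N}b_j\,\ve^{1+j}\int_0^\infty w(r)\,r^{-1-s-j}\,dr+O(\ve^{1+N}).
\]
By the claim, all the integrals on the right vanish.

By \eqref{cosh}, the function $z\mapsto\int_0^\infty w(r)r^{-1-s}\cos(z/\sqrt r)\,dr$ is holomorphic for $|\operatorname{Im}z|<b$. We have just shown that its Taylor series at $0$ is zero, so it vanishes identically. Uniqueness for the cosine transform gives $w=0$ almost everywhere.

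Up to sign, $w(r)=e\cdot\p_x^\alpha\big(e^{r\LL}u(\cdot,r)\big)(0)$. Hence, for almost every $r>0$, the entire function $e^{r\LL}u(\cdot,r)$ has zero Taylor series. As $e^{r\LL}$ is injective on $L^2$, we conclude that $u(\cdot,r)=0$.
\end{proof}

\subsection{A Carleman estimate}
For a function $h$ on $\{r>0\}$ let
\[
\|h\|_{(\kappa)}^2=\int_0^\infty\!\!\int_{\R^n}r^{-2\kappa}|h|^2\,G(x,r)\,dx\,\frac{dr}r .
\]

\begin{lemma}\label{carl}
Let $2\kappa=N+\frac12$ with $N\in\mathbb N$. Let $f\in L^2$ be supported in $\{0\le r\le1\}$, with $\|f\|_{(\kappa)}<\infty$. Then there is a polynomial $p$ of degree $\le N$ such that
\[
\|\I_1f-p\|_{(\kappa)}\le C_s\|f\|_{(\kappa)},
\]
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
Write $h_\alpha(r)=\p_x^\alpha\big(e^{r\Delta}h(\cdot,r)\big)(0)$ and $\beta=\beta(\alpha)=\kappa-|\alpha|/2$. Note that $\operatorname{dist}(\beta,\mathbb Z)=1/4$. Parseval's identity for Hermite polynomials reads $\int|h|^2G\,dx=\sum_\alpha(2r)^{|\alpha|}|h_\alpha|^2/\alpha!$. Therefore
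\begin{equation}\label{pars}
\|h\|_{(\kappa)}^2=\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}\,\|r^{-\beta}h_\alpha\|_{L^2(dr/r)}^2 .
\end{equation}
By the semigroup property, $(\I_1f)_\alpha(r)=\Gamma(s)^{-1}\int_r^\infty(\rho-r)^{s-1}f_\alpha(\rho)\,d\rho$. Define
\[
p_\alpha(r)=\sum_{0\le j<\beta}\omega_jr^j\int_0^1\rho^{s-1-j}f_\alpha(\rho)\,d\rho,\qquad
p=\sum_{|\alpha|\le N}p_\alpha(r)\,\frac{e^{-r\Delta}x^\alpha}{\alpha!}.
\]
The integrals converge by the Cauchy--Schwarz inequality, and $p$ has degree $\le N$. The two meanings of $p_\alpha$ agree. By \eqref{binom},
\[
r^{-\beta}(\I_1f-p)_\alpha(r)=\int_0^\infty K(r/\rho)\,\rho^{s-\beta}f_\alpha(\rho)\,\frac{d\rho}\rho,\qquad
K(\tau)=\begin{cases}\phantom{-}\sum_{j>\beta}\omega_j\tau^{j-\beta},&\tau<1,\\-\sum_{j<\beta}\omega_j\tau^{j-\beta},&\tau>1,\end{cases}
\]
where $j$ runs over the nonnegative integers. We have
\[
\int_0^\infty|K(\tau)|\,\frac{d\tau}\tau=\sum_{j\ge0}\frac{\omega_j}{|j-\beta|}\le C_s
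\]
uniformly in $\beta$, by H\"older's inequality and $(\omega_j)\in\ell^{2/s}$. Apply Young's inequality on the multiplicative group, use $\rho^s\le1$ on the support of $f$, and sum by means of \eqref{pars}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to verify \eqref{hardy}. In case (b), \eqref{gauss} and \eqref{elem} bound its left side by
\[
(C_\alpha m)^m\int_{Q_1}(|x|^2+r)^{-m-(n+|\alpha|)/2}|u| .
\]
The last integral is at most $(C_\alpha m)^m$, by a dyadic decomposition and the hypothesis. This proves (b).

In case (a), $\LL$ is a multiple of $\Delta$. After a dilation in $x$ and a parabolic dilation, we may assume that $\LL=\Delta$ and that $|F|\le|u|/(2C_s)$ in $Q_1$.

\emph{Step 1: Localising the right-hand side.} Take $\chi\in C_0^\infty(B_1\times(-1,1))$ with $0\le\chi\le1$ and $\chi=1$ near the closure of $Q:=Q_{1/2}$. Let $\mathcal E(x,r)=\Gamma(s)^{-1}|r|^{s-1}G(x,|r|)\one_{r<0}$ be the convolution kernel of $\I_1$. Put
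\[
f=\chi F\one_{r>0}\in L^2,\qquad v=u-\mathcal E*(\chi F).
\]
Since $\mathcal E$ and $\chi F-f$ are supported in $\{r\le0\}$, we have $u=\I_1f+v$ for $r>0$.

Let $D=\p_x^\alpha\p_r^j$ and $d=|\alpha|+2j\ge1$. Cauchy's inequalities, with radius $\sqrt{d|r|}$ in each $x_i$ and radius $|r|/2$ in $r$, and then \eqref{elem}, give away from the origin
\[
|D\mathcal E|\le(Cd)^{d/2}|r|^{s-1-(n+d)/2}e^{-c|x|^2/|r|}\le(Cd)^d(|x|^2+|r|)^{s-1-(n+d)/2}.
\]
The last function is square integrable at infinity, because $n+2d+2>4s$. So, outside any fixed neighbourhood of the origin, $D\mathcal E$ has $W^{1,2}$ norm at most $(Cd)^d$. In particular $D\mathcal E$ can be convolved with elements of $W^{-1,2}$. Taking Fourier transforms gives $Du=D\mathcal E*F$, and hence $Dv=D\mathcal E*((1-\chi)F)$. The support of $1-\chi$ has positive distance from $Q$. It follows that $v$ is smooth near $\overline Q$, with $|Dv|\le(Cd)^d$ on $\overline Q$.

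Now apply Taylor's formula, first in $r$ and then in $x$. The remainder terms have degree $N+1$ or $N+2$, and $\alpha!\,j!\ge C^{-d}d^{d/2}$. This gives
\[
|v-T_Nv|\le(CN)^{N/2}(|x|^2+r)^{(N+1)/2}\quad\text{in }Q .
\]
With $2\kappa=N+\frac12$, integration against the Gaussian yields
\begin{equation}\label{rem}
\|\one_Q(v-T_Nv)\|_{(\kappa)}\le(C\kappa)^{2\kappa}.
\end{equation}

\emph{Step 2: Cancellation and absorption.} By \eqref{elem} and \eqref{weights}, the norms $\|\one_{Q_1}u\|_{(\kappa)}$ and $\|f\|_{(\kappa)}$ are finite. Let $p$ be given by Lemma \ref{carl}. In $Q$ we have
\[
u=(\I_1f-p)+(v-T_Nv)+(p+T_Nv).
\]
So $\|\one_Q(p+T_Nv)\|_{(\kappa)}<\infty$. For a nonzero polynomial of degree less than $2\kappa$ this norm is infinite, as its lowest homogeneous part shows. Hence $p+T_Nv=0$.

By \eqref{elem}, $\|\one_{Q_1\setminus Q}\,u\|_{(\kappa)}\le(C\kappa)^\kappa$. Combining this with Lemma \ref{carl} and \eqref{rem}, we get
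\[
\|\one_{Q_1}u\|_{(\kappa)}\le C_s\|f\|_{(\kappa)}+(C\kappa)^{2\kappa}\le\tfrac12\|\one_{Q_1}u\|_{(\kappa)}+(C\kappa)^{2\kappa}.
\]
Therefore $\|\one_{Q_1}u\|_{(\kappa)}\le(C\kappa)^{2\kappa}$.

\emph{Step 3: Conclusion.} Here $\bW=G\,I$, and the Cauchy--Schwarz inequality gives
\[
\int_{B_1}|\p_x^\alpha G|\,|u|\,dx\le C_\alpha r^{-|\alpha|/2}\Big(\int_{B_1}|u|^2G\,dx\Big)^{1/2}.
\]
So the left side of \eqref{hardy} is at most $C_\alpha\|\one_{Q_1}u\|_{(\kappa)}$ with $\kappa=m+|\alpha|/2+1/4$. By Step 2 this is at most $(C_\alpha m)^{2m}$, and Lemma \ref{mom} completes the proof.
\end{proof}

\end{document}
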